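\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oin}{\Omega_{\mathrm{in}}}
\newcommand{\Oout}{\Omega_{\mathrm{out}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\bo}{\mathbf o}

\title{Existence of Friedrich--Wintgen Bound States in the Continuum:\\
Cavity with a Waveguide Opening of Arbitrary Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Friedrich--Wintgen bound state in the continuum (BIC) is expected to appear when a waveguide is attached to a cavity in which two eigenvalues cross. Zhou, Lu and Lu proved this for sufficiently thin waveguides. We remove the thinness assumption for the structures in which Lyapina et al.\ computed such states, namely rectangular and circular cylindrical cavities with a centered waveguide. We work in the symmetry class of the plane wave, in the whole range below the cutoff wavenumber $k_c$. For every waveguide width, a crossing at cavity length $L_0$ and wavenumber $k_0\le k_c-\pi/L_0$ produces exactly one BIC, counted with multiplicity, and every BIC comes from a crossing. The displacement from the crossing has a fixed direction and obeys explicit bounds. A margin of order $1/L_0$ below the cutoff is shown to be necessary, and an asymptotic formula for the number of BICs follows. For general inhomogeneous cavities with a thin waveguide, we replace the analyticity, transversality and coupling hypotheses of Zhou, Lu and Lu by continuity and one sign condition, and we prove that their BIC is unique.
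\end{abstract}

\section{Introduction}

A bound state in the continuum (BIC) is a wave of finite energy at a frequency where radiation to infinity is possible. The notion goes back to von Neumann and Wigner \cite{vNW}, and its role in acoustics and photonics is reviewed in \cite{Hsu,Sadreev}. When a symmetry separates the state from all radiating waves, existence can be proved variationally \cite{ELV}. Otherwise a parameter has to be tuned to an exact value, and few existence theorems are available.

Friedrich and Wintgen \cite{FW} observed that two modes radiating into one channel can cancel each other's radiation. Their Schr\"odinger model was treated rigorously by Yu and Lu \cite{YuLu}. Lyapina et al.\ \cite{Lyapina} computed BICs of this kind in rectangular and cylindrical acoustic cavities of variable length, with ducts comparable in width to the cavity. After discarding the evanescent modes of the ducts, they argued that a degeneracy of the closed cavity always gives a BIC, whatever the dimensions.

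The closest rigorous result is due to Zhou, Lu and Lu \cite{ZLL}. For a general planar cavity, they obtain a BIC near a transversal crossing of two eigenvalues whose eigenfunctions do not vanish at the opening. They also indicate how to treat a change of the cavity length. Their waveguide must be thinner than an unspecified constant, which depends on the crossing. Other results for rectangular cavities concern other limits. Cardone, Durante and Nazarov \cite{CDN} construct an embedded eigenvalue for a shallow enlargement of a strip. Chesnel and Pagneux \cite{CP} treat a very tall enlargement, under assumptions on a limiting scattering matrix. The persistence of a BIC already known to exist is studied in \cite{LuZhou,YuanLu}.

In this work, we determine how far the prediction of \cite{Lyapina} is true for waveguides of \emph{any} width, in the symmetry class of the plane wave. Let $k_c$ be the wavenumber at which a second channel of this class opens. We construct an injective map from the BICs $(L,k)$ with $k<k_c$, counted with multiplicity, to the crossings $(L_0,k_0)$ of the closed cavity. It satisfies
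\[
0<k-k_0<\frac1L,\qquad 0<L_0-L\le\frac{3}{2\sqrt{k_c^2-k^2}},
\]
and its image contains every crossing with $k_0+\pi/L_0\le k_c$. This is Theorem~\ref{thm:main}, our main result. Any number of eigenvalues may meet at the same point. Corollary~\ref{cor:count} counts the BICs, and Theorem~\ref{thm:sharp} shows that the margin $\pi/L_0$ cannot be replaced by $o(1/L_0)$. For the general cavities of \cite{ZLL} we keep the thinness assumption, but weaken the other hypotheses and strengthen the conclusion. The result, Theorem~\ref{thm:general}, contains the main theorem of \cite{ZLL}.

We start from the mode-matching equations of \cite{Lyapina,ZLL} and switch the evanescent modes on gradually. The key observation is that the resulting two-parameter problem is symmetric with respect to two different pairings. The Cauchy--Schwarz inequality then prevents BICs from being created or destroyed in pairs, and it fixes the direction in which they move. Several tools are borrowed. Deducing reality of eigenvalues from a determinant of quadratic forms is standard in multiparameter spectral theory \cite{Atkinson}; see \cite{VDD} for rectangular matrix problems. The eigenvalue count for rectangular pencils appears in \cite{BSS}. Deducing analyticity from reality is Rellich's argument \cite[\S II.6.1]{Kato}.

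The paper is organized as follows. Section~2 describes the two settings. Section~3 derives the mode-matching equations and their second symmetry. Section~4 reduces them to finite dimensions and shows that their solutions form analytic branches. Section~5 follows these branches and proves the main result. Section~6 treats general cavities, and Section~7 compares the results with published computations and discusses their scope.

\section{Problem formulation and key requirements}

Throughout, $\Omega=\Oin\cup(\{0\}\times\Gamma_h)\cup\Oout\subset\mathbb R^d$, where $\Oin$ is the cavity and
\[
\Gamma_h=\{y\in\mathbb R^{d-1}:|y|<h/2\},\qquad \Oout=(0,\infty)\times\Gamma_h .
\]
A BIC is a nonzero weak solution in $H^1(\Omega)$. All pairings $(\cdot,\cdot)$ and forms are bilinear, and complex conjugation is written explicitly.

\subsection{Rectangular and cylindrical cavities}

In Sections 3--5, $d\in\{2,3\}$, the widths $0<h<W$ are arbitrary and fixed, and
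\[
\Oin=(-L,0)\times\Sigma,\qquad \Sigma=\{y\in\mathbb R^{d-1}:|y|<W/2\}.
\]
We consider
\begin{equation}\label{eq:helm}
\Delta U+k^2U=0\ \text{ in }\Omega,\qquad \partial_\nu U=0\ \text{ on }\partial\Omega .
\end{equation}
This is \emph{case N}. In \emph{case D}, the condition on the back wall $x=-L$ is replaced by $U=0$. The two cases describe the even and odd fields in a cavity of length $2L$ with a waveguide at each end, which is the structure of \cite{Lyapina}.

We only consider functions that depend on $y$ through $|y|$. This class contains the plane wave, so its BICs are not protected by the symmetry. Let $(\xi_q^2,\chi_q)_{q\ge0}$ and $(\eta_j^2,\phi_j)_{j\ge0}$ be the real orthonormal Neumann eigenpairs of $\Sigma$ and $\Gamma_h$ in this class. For $d=2$ we have $\xi_q=2\pi q/W$ and $\eta_j=2\pi j/h$. For $d=3$, the multiples of $\pi$ are replaced by the nonnegative zeros of the Bessel function $J_1$. We always assume
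\[
0<k<k_c:=\eta_1,
\]
which is the whole range with one open channel, and we put $\beta_j=(\eta_j^2-k^2)^{1/2}$ for $j\ge1$.

Let $\Theta=\{0,\pi,2\pi,\dots\}$ in case N and $\Theta=\{\pi/2,3\pi/2,\dots\}$ in case D, and put $s=1+x/L$. The modes of the closed cavity are $\cos(\theta s)\chi_q$ in case N and $\sin(\theta s)\chi_q$ in case D, with $\theta\in\Theta$. Their eigenvalues are $\theta^2/L^2+\xi_q^2$. A \emph{crossing} is a pair of labels $(\theta,q),(\theta',q')$ with $q<q'$ and $\theta>\theta'$. The two eigenvalues agree at the single point $(L_0,k_0)$ given by
\begin{equation}\label{eq:cross}
L_0^2=\frac{\theta^2-\theta'^2}{\xi_{q'}^2-\xi_q^2},\qquad k_0^2=\xi_q^2+\frac{\theta^2}{L_0^2}.
\end{equation}
Note that $k_0L_0\ge\theta\ge\pi$. We call the crossing \emph{axial} if $q=0$ and \emph{transverse} otherwise.

If $m$ eigenvalues meet at one point, that point carries $m(m-1)/2$ crossings, and BICs have to be counted in a matching way. Let $\mathcal B$ be the space of $H^1$ solutions of \eqref{eq:helm} at $(L,k)$. Let $r$ be the dimension of the subspace of those with mean zero on every cross-section of the cavity. We define
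\begin{equation}\label{eq:mult}
\mult(L,k)=\frac{r(r+1)}2+
\begin{cases}\dim\mathcal B,&kL\in\Theta,\\ 0,&kL\notin\Theta.\end{cases}
\end{equation}
The proof of Lemma~\ref{lem:ends} shows that $r=\dim\mathcal B$ when $kL\notin\Theta$. Hence $\mult(L,k)>0$ exactly when a BIC exists, and we then call $(L,k)$ a \emph{BIC point}. No further requirement is imposed in this setting.

\subsection{General cavities}\label{sec:gen}

Section 6 uses the setting of \cite{ZLL}, with $d=2$ and no symmetry. The cavity is a bounded Lipschitz domain. It contains a rectangle $\Omega_B=(-\ell,0)\times(-\ell,\ell)$ whose right side lies on $\partial\Oin$, and $\bo$ denotes the origin. The refractive index $n(\cdot,\delta)$ depends on a parameter $\delta$, lies between two positive constants, and equals $1$ in $\Omega_B\cup\Oout$. The problem is
\begin{equation}\label{eq:gen}
\mathcal P_\delta U:=-\nabla\cdot(n^{-2}\nabla U)=\mu U\ \text{ in }\Omega,\qquad \partial_\nu U=0\ \text{ on }\partial\Omega .
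\end{equation}
The main theorem of \cite{ZLL} gives a BIC for each small $h$ under three conditions on the closed Neumann cavity.
\begin{itemize}
\item[A.1.] The map $\delta\mapsto n(\cdot,\delta)\in L^\infty$ is analytic near $0$.
\item[A.2.] Two analytic eigenpairs $(\lambda_i(\delta),\psi_i(\cdot,\delta))$, $i=1,2$, satisfy $\psi_i(\bo,0)\ne0$.
\item[A.3.] The eigenvalue $\lambda_1(0)=\lambda_2(0)$ is double, and $\lambda_1'(0)\ne\lambda_2'(0)$.
\end{itemize}
We use the following conditions, for $I=[\delta_-,\delta_+]$ and a compact interval $J\subset(0,\infty)$.
\begin{itemize}
\item[C.1.] The map $I\ni\delta\mapsto n(\cdot,\delta)\in L^\infty$ is continuous.
\item[C.2.] For each $\delta\in I$, the closed cavity has eigenvalues in $J$, but none at its endpoints.
\end{itemize}
The spectral subspace for $J$ then has constant dimension $m$. It has a real $L^2$-orthonormal basis $e_1,\dots,e_m$ that is continuous in $\delta$ with values in $H^1(\Oin)$. Let $\Lambda(\delta)$ be the matrix of $\mathcal P_\delta$ in this basis, and put
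\[
w(\delta)=(e_i(\bo))_{i=1}^m,\qquad F(\delta)=\det[w,\Lambda w,\dots,\Lambda^{m-1}w].
\]
If $\mathbf y_1,\dots,\mathbf y_m$ are orthonormal eigenvectors of $\Lambda$ with eigenvalues $\lambda_i$, Vandermonde's formula gives
\begin{equation}\label{eq:F}
F=\det[\mathbf y_1,\dots,\mathbf y_m]\ \prod_i(w\cdot\mathbf y_i)\prod_{i<l}(\lambda_l-\lambda_i).
\end{equation}
\begin{itemize}
\item[C.3.] $F(\delta_-)F(\delta_+)<0$.
\end{itemize}
Under A.1--A.3, the function $F=\psi_1(\bo)\psi_2(\bo)(\lambda_2-\lambda_1)$ has a simple zero, so C.1--C.3 hold on suitable small intervals. Unlike A.3, Conditions C.1--C.3 survive small perturbations of the family $n$. They therefore cover avoided crossings, and they allow any value of $m$.

\section{The mode-matching method}

We first write the BIC condition as an equation in the cavity, with a factor $t\in[0,1]$ in front of the evanescent modes. The value $t=1$ is the true problem, and $t=0$ is the approximation of \cite{Lyapina}.

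\subsection{Mode-matching}

Let $\cH$ be the space of complex functions $u=\sum_{q\ge1}u_q(s)\chi_q(y)$ in $H^1((0,1)\times\Sigma)$, with $u(0,\cdot)=0$ in case D. The mode $q=0$ is left out. Put
\[
b_j(u)=(u(1,\cdot),\phi_j)_{\Gamma_h},\qquad \cH_0=\{u\in\cH:b_0(u)=0\}.
\]
We use the parameters $p=(t,\tau,\sigma)$, where $\tau=L^2$ and $\sigma=k^2L^2$. We call $p$ \emph{admissible} if $t\in[0,1]$ and $(\tau,\sigma)$ lies in $G=\{0<\sigma<k_c^2\tau\}\subset\mathbb R^2$. With $\gamma_j=(\tau\eta_j^2-\sigma)^{1/2}=L\beta_j$, define
\begin{align}
K(u,v)&=\sum_{j\ge1}\gamma_jb_j(u)b_j(v),\notag\\
\fa_p(u,v)&=\sum_{q\ge1}\int_0^1\big(u_q'v_q'+(\tau\xi_q^2-\sigma)u_qv_q\big)\,ds+tK(u,v).\label{eq:form}
\end{align}
Applying $|f(1)|^2\le\|f\|^2+2\|f\|\|f'\|$ to $f=(u(s,\cdot),\phi_j)_{\Gamma_h}$ gives $\sum_j\eta_j|b_j(u)|^2\le C\|u\|_{H^1}^2$. Hence $\fa_p$ defines a bounded operator $\cA(p):\cH\to\cH^*$, which is holomorphic in $p$ near every admissible point. At such a point it is a compact perturbation of a coercive operator, so it is Fredholm of index $0$. We put $N(p)=\ker\cA(p)$, $N_0(p)=N(p)\cap\cH_0$, and
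\[
\mult_{\rm tr}(p)=\binom{\dim N_0(p)+1}{2},\qquad
\mult_{\rm ax}(p)=\begin{cases}\dim N(p),&\sqrt\sigma\in\Theta,\\0,&\sqrt\sigma\notin\Theta.\end{cases}
\]

We shall use the fact that
\begin{equation}\label{eq:coupling}
(\chi_q,\phi_j)_{\Gamma_h}\ne0\qquad\text{if }0<\xi_q<k_c,\ j\ge0 .
\end{equation}
Indeed, $(\eta_j^2-\xi_q^2)(\chi_q,\phi_j)_{\Gamma_h}=\int_{\partial\Gamma_h}\phi_j\partial_\nu\chi_q$, and both factors in the integrand are constant on $\partial\Gamma_h$. The first is nonzero by uniqueness for the radial differential equation. The second is nonzero because $\xi_q$ is not one of the numbers $\eta_i$. Since $\xi_1<k_c$, it follows in particular that $\cH_0$ has codimension one in $\cH$.

\begin{lemma}\label{lem:ends}
At $t=1$ we have $\mult_{\rm tr}(p)+\mult_{\rm ax}(p)=\mult(L,k)$. At $t=0$, $\mult_{\rm tr}(p)$ and $\mult_{\rm ax}(p)$ are the numbers of transverse and axial crossings located at $(L,k)$.
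\end{lemma}

\begin{proof}
An $H^1$ solution in $\Oout$ has the form $\sum_{j\ge1}b_je^{-\beta_jx}\phi_j$. Hence a function $U$ in the cavity extends to an element of $\mathcal B$ exactly when $b_0(U)=0$ and
\begin{equation}\label{eq:weak}
\int_{\Oin}(\nabla U\cdot\nabla V-k^2UV)+\sum_{j\ge1}\beta_jb_j(U)b_j(V)=0
\end{equation}
for all test functions $V$. Write $U=u_0(s)\chi_0+u$ with $u\in\cH$. As $\chi_0$ is constant, $b_j(u_0\chi_0)=0$ for $j\ge1$. So \eqref{eq:weak} splits into two conditions: $u\in N(1,\tau,\sigma)$, and $u_0\chi_0$ solves the closed cavity problem. The remaining condition is $u_0(1)(\chi_0,\phi_0)_{\Gamma_h}+b_0(u)=0$.

The solutions with $u_0=0$ therefore form the space $N_0$, and there are no others if $kL\notin\Theta$. If $kL\in\Theta$, the remaining condition determines $u_0$ uniquely for each $u\in N$, so $\mathcal B\cong N$. This proves the first claim.

At $t=0$, the space $N$ is spanned by the closed cavity modes with $q\ge1$ and eigenvalue $k^2$. If there are $m\ge1$ of them, then $\dim N_0=m-1$ by \eqref{eq:coupling}. They form $\binom m2$ transverse crossings. They belong to $m$ axial crossings if $kL\in\Theta$, and to none otherwise. If $m=0$, all the numbers vanish.
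\end{proof}

The special role of the lengths with $kL\in\Theta$ is known, and is used for instance in \cite{CP}.

\subsection{A second symmetric form}

Define the bounded operator $S$ on $\cH$ by $Su=\sum_{q\ge1}\xi_q^{-2}u_q\chi_q$. It inverts the transverse Laplacian of the cavity. On $\cH_0$ it also inverts that of the waveguide.

\begin{lemma}\label{lem:sym}
If $v\in\cH_0$, then $b_j(Sv)=\eta_j^{-2}b_j(v)$ for all $j\ge1$. Consequently $\fa_p(u,Sv)=\fa_p(v,Su)$ for $u,v\in\cH_0$.
\end{lemma}

\begin{proof}
Let $f=v(1,\cdot)$ and $g=(Sv)(1,\cdot)$. Then $g\in H^2(\Sigma)$ and $-\Delta g=f$. Since $g$ depends only on $|y|$, its normal derivative on $\partial\Gamma_h$ is constant. The integral of this derivative is $-\int_{\Gamma_h}f=0$, so the derivative vanishes. Green's formula on $\Gamma_h$ now gives $\eta_j^2(g,\phi_j)_{\Gamma_h}=(f,\phi_j)_{\Gamma_h}$. Thus $\fa_p(u,Sv)$ is obtained from \eqref{eq:form} by dividing the $q$th term by $\xi_q^2$ and the $j$th term of $K$ by $\eta_j^2$. This expression is symmetric.
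\end{proof}

For admissible $p$ and $u\in\cH$, we write $b_j=b_j(u)$ and introduce
\begin{align*}
m_l&=\sum_{q\ge1}\xi_q^{2l}\|u_q\|^2+t\sum_{j\ge1}\eta_j^{2l}\frac{|b_j|^2}{2\gamma_j}&&(l=-1,0,1),\\
E_l&=\sum_{j\ge1}\eta_j^{2l}\gamma_j|b_j|^2&&(l=-1,0),
\end{align*}
where $\|\cdot\|$ is the norm of $L^2(0,1)$. The derivative $\dot\fa$ of $\fa_p$ in a direction $(\dot t,\dot\tau,\dot\sigma)\in\mathbb C^3$ satisfies
\begin{align}
\dot\fa(u,\bar u)&=E_0\dot t+m_1\dot\tau-m_0\dot\sigma&&(u\in\cH),\label{eq:d1}\\
\dot\fa(u,S\bar u)&=E_{-1}\dot t+m_0\dot\tau-m_{-1}\dot\sigma&&(u\in\cH_0).\label{eq:d2}
\end{align}

\begin{lemma}\label{lem:def}
Let $p$ be admissible and $0\ne u\in N(p)$. Then $E_0>0$ and $0<m_1\le k^2m_0$. If $u\in N_0(p)$, then also
\begin{equation}\label{eq:CS}
m_1m_{-1}-m_0^2>0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $E_0=0$. Then $K(u,\cdot)=0$, so $u$ is a finite combination of closed cavity modes with distinct indices $q\ge1$. Its trace at $s=1$ is real analytic in $\Sigma$, constant on $\Gamma_h$ and of mean zero. The trace therefore vanishes. Each mode has trace $\pm\chi_q$, so $u=0$, a contradiction.

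The bound on $m_1$ follows from
\[
0=\fa_p(u,\bar u)=\sum_q\|u_q'\|^2+\tfrac12tE_0+\tau m_1-\sigma m_0 .
\]

The $m_l$ are moments of a positive measure on the points $\xi_q^2$ and $\eta_j^2$. By the Cauchy--Schwarz inequality, \eqref{eq:CS} can fail only if this measure is concentrated at one point. In that case $u=u_q\chi_q$ with $\xi_q^2=m_1/m_0\le k^2$. Then $b_0(u)=0$ and \eqref{eq:coupling} give $u_q(1)=0$, which contradicts $E_0>0$.
\end{proof}

\section{Reduction of the system}

In this section we show that the solutions $(\tau,\sigma)$ move along real analytic curves as $t$ varies, and that their multiplicities are conserved. We use the following consequence of the Fredholm property. If $p_n\to p_0$ with $p_0$ admissible, and $u_n\in N(p_n)$ are unit vectors, then a subsequence converges in $\cH$ to a unit vector of $N(p_0)$. We also note that $N(p_0)$ and $N_0(p_0)$ are closed under conjugation.

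\subsection{Absence of complex solutions}

\begin{lemma}\label{lem:real}
Every admissible $p_0$ has a neighborhood in $\mathbb C^3$ in which the following holds. If $t$ is real and $N_0(p)\ne\{0\}$, then $\tau$ and $\sigma$ are real. If $t$ and $\sigma$ are real and $N(p)\ne\{0\}$, then $\tau$ is real.
\end{lemma}

\begin{proof}
Suppose the first claim fails along $p_n\to p_0$. Passing to a subsequence, we find unit vectors $u_n\in N_0(p_n)$ with $u_n\to u\in N_0(p_0)$, and
\[
\operatorname{Im}p_n/|\operatorname{Im}p_n|\to(0,\dot\tau,\dot\sigma)\ne0 .
\]
The functions $p\mapsto\fa_p(u_n,\bar u_n)$ and $p\mapsto\fa_p(u_n,S\bar u_n)$ are holomorphic, uniformly bounded near $p_0$, and zero at $p_n$. Both are real for real $p$, the second by Lemma~\ref{lem:sym}. Expand them about $\operatorname{Re}p_n$, take imaginary parts, and divide by $|\operatorname{Im}p_n|$. By \eqref{eq:d1}--\eqref{eq:d2}, the limit is
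\begin{equation}\label{eq:hom}
m_1\dot\tau-m_0\dot\sigma=0,\qquad m_0\dot\tau-m_{-1}\dot\sigma=0 .
\end{equation}
This contradicts \eqref{eq:CS}. For the second claim, the same argument gives the first equation in \eqref{eq:hom} with $\dot\sigma=0$, which contradicts $m_1>0$.
\end{proof}

\subsection{Reduction to a rectangular matrix}

The restriction $\cA_0(p):\cH_0\to\cH^*$ has index $-1$. Let $p_0=(t_0,z_0)$ be admissible, where $z$ stands for $(\tau,\sigma)$, and let $r=\dim N_0(p_0)\ge1$. Taking a Schur complement, we obtain near $p_0$ a factorization
\begin{equation}\label{eq:schur}
\cA_0(p)=\mathcal E_1(p)\,\big(\mathrm{Id}\oplus M(p)\big)\,\mathcal E_2(p).
\end{equation}
Here $\mathcal E_1,\mathcal E_2$ are holomorphic and invertible, and $M$ is a holomorphic $(r+1)\times r$ matrix with $M(p_0)=0$. Let $\mathcal O_z$ be the ring of germs of holomorphic functions at $z\in\mathbb C^2$. Let $\mathcal I_t$ be the ideal generated by the $r\times r$ minors of $M(t,\cdot)$. Its zeros are the points where $N_0(t,z)\ne\{0\}$.

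\begin{lemma}\label{lem:length}
For every admissible $p=(t,z)$ near $p_0$, we have $\dim\mathcal O_z/\mathcal I_t=\mult_{\rm tr}(p)$.
\end{lemma}

\begin{proof}
Both sides vanish if $N_0(p)=\{0\}$. Otherwise, holomorphic row and column operations split off an identity block from $M$ and leave a matrix vanishing at $p$. They do not change the ideal. So it suffices to treat $p=p_0$.

We claim that $\dot M=\dot\tau\,\partial_\tau M(p_0)+\dot\sigma\,\partial_\sigma M(p_0)$ is injective for every nonzero $(\dot\tau,\dot\sigma)\in\mathbb C^2$. If it is not, then differentiating \eqref{eq:schur} yields $0\ne u\in N_0(p_0)$ and $v\in\cH_0$ with $\dot\fa(u,\cdot)=\fa_{p_0}(v,\cdot)$. Test this identity with $\bar u$ and $S\bar u$. The right sides are $\fa_{p_0}(\bar u,v)=0$ and, by Lemma~\ref{lem:sym}, $\fa_{p_0}(\bar u,Sv)=0$. We obtain \eqref{eq:hom}, which contradicts \eqref{eq:CS}.

By the claim, the Kronecker canonical form of the pencil $\dot M$ \cite[Ch.~XII]{Gantmacher} contains only blocks with one more row than columns. Since $\dot M$ has size $(r+1)\times r$, there is exactly one block. In suitable bases, $\dot M$ therefore has $\dot\tau$ on the diagonal, $\dot\sigma$ on the subdiagonal, and zeros elsewhere. Its maximal minors are the monomials $\dot\tau^i\dot\sigma^{r-i}$, $0\le i\le r$.

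Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{z_0}$. We have shown that $\mathcal I_{t_0}+\mathfrak m^{r+1}=\mathfrak m^r$. Nakayama's lemma gives $\mathcal I_{t_0}=\mathfrak m^r$, and this ideal has codimension $r(r+1)/2$.
\end{proof}

\subsection{Analytic branches}

We use the following standard form of the conservation of number.

\medskip\noindent
(CN) \emph{Let $M(t,z)$ be a holomorphic $(r+1)\times r$ matrix near $(t_0,z_0)\in\mathbb C\times\mathbb C^2$, and let $z_0$ be an isolated zero of $\mathcal I_{t_0}$. Then the maximal minors of $M$ define a germ of a curve. For every small ball $V$ about $z_0$, the sum $\sum_{z\in V}\dim\mathcal O_z/\mathcal I_t$ is constant for $t$ near $t_0$.}
\medskip

Indeed, the minors generate an ideal of the largest possible codimension, two. The quotient ring is thus Cohen--Macaulay of dimension one \cite[Theorem 18.18]{Eisenbud}. It is therefore a finite free module over $\mathbb C\{t-t_0\}$, and the sum is its rank; see \cite[Ch.~6]{dJP}.

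\begin{theorem}\label{thm:branches}
There are two families of real analytic curves $t\mapsto z(t)\in G$, the transverse and the axial branches, with repetitions allowed. Each branch is defined on a relatively open interval of $[0,1]$, and the following hold.
\begin{itemize}
\item[(i)] Exactly $\mult_{\rm tr}(p)$ transverse and $\mult_{\rm ax}(p)$ axial branches pass through each admissible point $p$.
\item[(ii)] If $z(t)$ has a limit in $G$ at an endpoint of its interval, then that endpoint belongs to the interval, and hence is $0$ or $1$.
\item[(iii)] On an axial branch, $\sigma$ is constant.
\end{itemize}
\end{theorem}

\begin{proof}
We first work near an admissible point $p_0$ with $\mult_{\rm tr}(p_0)>0$. By Lemma~\ref{lem:length}, (CN) applies. Each irreducible component of the curve has a Puiseux parametrization
\[
t=t_0+\zeta^e,\qquad z=\sum_{i\ge0}z_i\zeta^i .
\]
By Lemma~\ref{lem:real}, $z$ is real whenever $\zeta^e$ is real. Thus both $z_i$ and $z_i\exp(\sqrt{-1}\,\pi i/e)$ are real, and $z_i=0$ unless $e$ divides $i$. So each component is the graph of a holomorphic function of $t$ that is real for real $t$.

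Near $p_0$, distinct graphs meet only at $p_0$. By (CN), the number $\dim\mathcal O_z/\mathcal I_t$ is constant along each graph for $t\ne t_0$. We call it the weight of the graph. Again by (CN), the weights add up to $\dim\mathcal O_{z_0}/\mathcal I_{t_0}$. By Lemma~\ref{lem:length}, at every admissible $p$ near $p_0$, the total weight of the graphs through $p$ is $\mult_{\rm tr}(p)$.

In the axial case, fix $\sigma$ with $\sqrt\sigma\in\Theta$ and apply the reduction \eqref{eq:schur} to $\cA$. The matrix $M(t,\tau)$ is now square, of size $\dim N(p_0)$. Testing with $\bar u$ as in Lemma~\ref{lem:length}, and using $m_1>0$, shows that $\partial_\tau M(p_0)$ is invertible. So at each admissible point, $\det M(t,\cdot)$ vanishes to order $\dim N(p)$. The preceding argument applies, with the Weierstrass preparation theorem in place of (CN) and with the second part of Lemma~\ref{lem:real}.

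For either type, now consider the maximal real analytic curves $z(t)\in G$ along which the multiplicity is positive. By the identity theorem, such a curve coincides near each of its points with one of the finitely many local graphs. The weight of that graph is locally constant along the curve, and hence constant. We list the curve that many times, which gives (i) and (iii). If a curve has a limit in $G$, it coincides with one of the local graphs at the limit point and extends along it. This gives (ii).
\end{proof}

\section{Existence of BICs for waveguides of arbitrary width}

By Lemma~\ref{lem:ends}, a branch defined on all of $[0,1]$ joins a crossing to a BIC point. It remains to control the motion of the branches. A dot now denotes $d/dt$.

\subsection{Monotonicity and speed of the branches}

The next lemma bounds the evanescent energy in the waveguide by the propagating modes of the cavity, uniformly in $t$. For $0\le c<k^2$, put
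\begin{equation}\label{eq:kappa}
\kappa(c)=\sup_{j\ge1}\frac{\beta_j}{\eta_j^2-c}
\le\min\Big\{\frac1{\beta_1},\ \frac1{2\sqrt{k^2-c}},\ \frac1{\sqrt{k_c^2-c}}\Big\}.
\end{equation}
The three bounds follow from $\eta_j^2-c=\beta_j^2+(k^2-c)$.

\begin{lemma}\label{lem:energy}
Let $p$ be admissible, $u\in N(p)$ and $0\le c<k^2$. Assume that $c=0$ or $u\in\cH_0$. Then
\[
E_0-cE_{-1}\le3L\,\kappa(c)\sum_{0<\xi_q\le k}\frac{(\xi_q^2-c)^2}{\xi_q^2}\,\|u_q\|^2 .
\]
\end{lemma}

\begin{proof}
Write $(1-cS)\bar u=v^<+v^>$, where $v^<$ contains the modes with $\xi_q\le k$ and $v^>$ contains the others. By Lemma~\ref{lem:sym},
\[
X:=E_0-cE_{-1}=\sum_{j\ge1}\gamma_j\Big(1-\frac c{\eta_j^2}\Big)|b_j|^2=K(u,v^<)+K(u,v^>).
\]
Moreover,
\[
0=\fa_p(u,v^>)=\sum_{\xi_q>k}\Big(1-\frac c{\xi_q^2}\Big)\Big(\|u_q'\|^2+L^2(\xi_q^2-k^2)\|u_q\|^2\Big)+tK(u,v^>).
\]
If $t>0$, this gives $K(u,v^>)\le0$. If $t=0$, it gives $v^>=0$. In both cases $0\le X\le K(u,v^<)$. Let $f=v^<(1,\cdot)$. The Cauchy--Schwarz inequality, with weights $\gamma_j(1-c/\eta_j^2)$, gives
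\begin{align*}
X\le\sum_{j\ge1}\frac{\gamma_j\eta_j^2}{\eta_j^2-c}|(f,\phi_j)_{\Gamma_h}|^2
&\le L\kappa(c)\|\nabla f\|^2_{L^2(\Gamma_h)}\le L\kappa(c)\|\nabla f\|^2_{L^2(\Sigma)}\\
&=L\kappa(c)\sum_{0<\xi_q\le k}\frac{(\xi_q^2-c)^2}{\xi_q^2}|u_q(1)|^2 .
\end{align*}

It remains to show that $|u_q(1)|^2\le3\|u_q\|^2$ for these $q$. Put $\omega=L(k^2-\xi_q^2)^{1/2}$. Up to a constant factor, $u_q$ is $\cos\omega s$ in case N, and $\sin\omega s$ in case D (or $s$, if $\omega=0$). If $\omega\le\pi/2$, this function is nonnegative and concave on $[0,1]$. Then $u_q(s)\ge su_q(1)$, which gives the bound. If $\omega>\pi/2$, then $\|u_q\|^2\ge\frac12-\frac1{4\omega}>\frac13$ and $|u_q(1)|\le1$.
\end{proof}

We define two constants depending only on $d$, $h$ and $W$:
\[
g_*=k_c^2-\max\{\xi_q^2:\xi_q<k_c\}>0,\qquad C_*=6k_c^3/g_*^2 .
\]

\begin{theorem}\label{thm:speed}
Along every branch,
\begin{equation}\label{eq:speed}
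0<\dot k\le\frac{15}{16L},\qquad 0<-\dot L\le\min\Big\{\frac3{2\beta_1},\,C_*\Big\}.
\end{equation}
The product $kL$ is constant on axial branches and strictly decreasing on transverse branches.
\end{theorem}

\begin{proof}
Fix a point $p(t)$ of the branch and let $t_n\to t$ with $t_n\ne t$. Choose unit vectors $u_n\in N(p(t_n))$, lying in $\cH_0$ if the branch is transverse. We may assume $u_n\to u$. The quantity $\fa_p(u_n,\bar u)$ vanishes both at $p(t_n)$ and at $p(t)$. On a transverse branch, so does $\fa_p(u_n,S\bar u)$, by Lemma~\ref{lem:sym}. Taking difference quotients gives
\begin{align}
E_0+m_1\dot\tau-m_0\dot\sigma&=0&&\text{on every branch},\label{eq:m1}\\
E_{-1}+m_0\dot\tau-m_{-1}\dot\sigma&=0&&\text{on transverse branches}.\label{eq:m2}
\end{align}
On a transverse branch it follows that $(m_1m_{-1}-m_0^2)\dot\sigma=m_1E_{-1}-m_0E_0$. The right side is negative, by Lemma~\ref{lem:def} and $E_{-1}\le E_0/k_c^2$. With Theorem~\ref{thm:branches}(iii), this proves the claim about $kL=\sqrt\sigma$.

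Put $c=m_0/m_{-1}$ on a transverse branch and $c=0$ on an axial branch, and let
\[
X=E_0-cE_{-1},\qquad Y=m_1-cm_0=m_1-2cm_0+c^2m_{-1}.
\]
Lemma~\ref{lem:def} gives $0\le c<m_1/m_0\le k^2$, and hence $X>0$ and $Y>0$. In both cases, the equations of motion become
\begin{equation}\label{eq:motion}
-2L\dot L=-\dot\tau=\frac XY,\qquad
2kL^2\dot k=\dot\sigma-k^2\dot\tau=(k^2-c)\frac XY+c\,\frac{E_{-1}}{m_0}.
\end{equation}
Thus $\dot L<0<\dot k$. The second expression for $Y$ shows that
\begin{equation}\label{eq:Y}
Y\ge\sum_{q\ge1}\frac{(\xi_q^2-c)^2}{\xi_q^2}\|u_q\|^2 .
\end{equation}
Lemma~\ref{lem:energy} therefore gives $X/Y\le3L\kappa(c)$. By \eqref{eq:kappa}, $-\dot L\le\frac32\kappa(c)\le3/(2\beta_1)$.

Lemma~\ref{lem:energy} with $0$ in place of $c$ gives $k^2E_{-1}\le E_0\le\frac32Lk\,m_0$. Writing $\varrho=c/k^2$, we obtain from \eqref{eq:kappa} and \eqref{eq:motion} that
\[
2kL^2\dot k\le\tfrac32Lk\big(\sqrt{1-\varrho}+\varrho\big)\le\tfrac{15}8Lk .
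\]

Finally we prove $-\dot L\le C_*$. If $c\le k_c^2-g_*/2$, then \eqref{eq:kappa} and $g_*\le k_c^2$ give $-\dot L\le\frac32\sqrt{2/g_*}\le C_*$. Otherwise $c-\xi_q^2\ge g_*/2$ whenever $\xi_q\le k$. Lemma~\ref{lem:energy}, again with $0$ in place of $c$, and \eqref{eq:Y} then give
\[
X\le E_0\le\frac{3L}{k_c}\sum_{0<\xi_q\le k}\xi_q^2\|u_q\|^2\le\frac{3L}{k_c}\cdot\frac{4k_c^4}{g_*^2}\,Y=2LC_*Y .\qedhere
\]
\end{proof}

\subsection{Existence and number of Friedrich--Wintgen BICs}

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $0<h<W$ be arbitrary, and consider case N or case D. List each BIC point $(L,k)$ with $L>0$ and $0<k<k_c$ exactly $\mult(L,k)$ times. There is an injective map from this list to the set of crossings with the following properties.
\begin{itemize}
\item[(i)] If $(L,k)$ is sent to a crossing at $(L_0,k_0)$, then
\[
0<k-k_0<\frac1L,\qquad 0<L_0-L\le\min\Big\{\frac{3}{2\sqrt{k_c^2-k^2}},\,C_*\Big\},\qquad kL\le k_0L_0 .
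\]
The last inequality is an equality exactly when the crossing is axial.
\item[(ii)] Every crossing with
\begin{equation}\label{eq:margin}
k_0+\frac\pi{L_0}\le k_c
\end{equation}
is the image of a BIC point. This point satisfies $L_0/2<L<L_0$ and $k_0<k<k_0+2/L_0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ends} and Theorem~\ref{thm:branches}(i), we may identify the list with the branches defined at $t=1$. In the same way, we identify the crossings of each type having $k_0<k_c$ with the branches of that type defined at $t=0$.

Follow a branch backward from $t=1$. By Theorem~\ref{thm:speed}, $k$ decreases, $L$ increases at speed at most $C_*$, and $kL$ does not decrease. So the branch has a limit in $G$ at the left endpoint of its interval. By Theorem~\ref{thm:branches}(ii), it is defined on $[0,1]$. This defines the injective map. Integrating \eqref{eq:speed} gives (i), because $L$ and $\beta_1$ are smallest at $t=1$.

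Now follow forward the branch of a crossing that satisfies \eqref{eq:margin}. Suppose that
\begin{equation}\label{eq:box}
L\ge L_0/2,\qquad k\le k_0+\frac{15}{8L_0}
\end{equation}
on an interval $[0,t_1)$, where $0<t_1\le1$. Since $k\ge k_0\ge\pi/L_0$, on this interval we have
\[
\beta_1^2=(k_c-k)(k_c+k)\ge\frac{\pi-15/8}{L_0}\cdot\frac{3\pi}{L_0}>\frac{11}{L_0^2}.
\]
Hence $-\dot L\le3L_0/(2\sqrt{11})<0.46L_0$. It follows that $L\ge0.54L_0$ and $\dot k\le1.74/L_0$. The branch therefore has a limit in $G$ at $t_1$, and both inequalities in \eqref{eq:box} are strict there. By Theorem~\ref{thm:branches}(ii) and continuity, the branch reaches $t=1$ with these bounds. This proves (ii).
\end{proof}

For a fixed crossing, \eqref{eq:margin} is an explicit condition on the width. When $d=2$, it reads $h\le2\pi/(k_0+\pi/L_0)$. The crossing lies in the single-channel range exactly when $h<2\pi/k_0$. For a fixed width, we obtain the following count.

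\begin{corollary}\label{cor:count}
Let $\mathcal N(T)$ be the number of BIC points with $L\le T$ and $k<k_c$, counted with multiplicity. In each of the cases N and D,
\[
\mathcal N(T)=\frac{T^2}{2\pi^2}\sum_{\substack{0\le q<q'\\ \xi_{q'}<k_c}}(\xi_{q'}^2-\xi_q^2)\,
\operatorname{artanh}\sqrt{\frac{k_c^2-\xi_{q'}^2}{k_c^2-\xi_q^2}}\ +\ O(T)\qquad(T\to\infty).
\]
The sum is positive for every $h<W$, so there are always infinitely many BIC points.
\end{corollary}

\begin{proof}
Fix $q<q'$ with $\xi_{q'}<k_c$. Let $A=\xi_{q'}^2-\xi_q^2$, and let $\alpha\in(0,1)$ be the square root in the formula. By \eqref{eq:cross},
\begin{equation}\label{eq:ratio}
\Big(\frac{\theta'}\theta\Big)^2=1-\frac A{k_0^2-\xi_q^2},\qquad \alpha^2=1-\frac A{k_c^2-\xi_q^2}.
\end{equation}
So the crossings with $k_0<k_c$ and $L_0\le T$ are the points of $\Theta^2$ in the sector
\[
0\le\theta'<\alpha\theta,\qquad \theta^2-\theta'^2\le AT^2 .
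\]
This sector has area $\frac12AT^2\operatorname{artanh}\alpha$ and perimeter $O(T)$. The number of points is the area divided by $\pi^2$, up to $O(T)$.

If such a crossing violates \eqref{eq:margin}, then \eqref{eq:ratio} gives $\alpha-\theta'/\theta\le C/L_0$. Since $\theta\le k_cL_0$, the point lies in the strip $0<\alpha\theta-\theta'\le Ck_c$. There are $O(T)$ such points in the sector.

By Theorem~\ref{thm:main}, $\mathcal N(T)$ is at least the number of crossings with $L_0\le T$ that satisfy \eqref{eq:margin}. It is at most the number with $L_0\le T+C_*$ and $k_0<k_c$. This proves the formula. The term $(q,q')=(0,1)$ is always present, since $\xi_1<k_c$.
\end{proof}

\subsection{Necessity of the margin}

A branch that starts too close to the cutoff need not reach $t=1$. The next theorem shows that the order of the margin in \eqref{eq:margin} is optimal.

\begin{theorem}\label{thm:sharp}
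Consider case N with $d=2$ and $W/2<h<W$, and assume that $\alpha=\sqrt{1-h^2/W^2}$ is irrational. There are $c_1>0$ and axial crossings with arbitrarily large $L_0$ and $k_0+c_1/L_0\le k_c$, for which no BIC point satisfies $kL=k_0L_0$ and $k_0\le k<k_c$. These crossings are not in the image of the map of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Here $\xi_1<k_c<\xi_2$. Let $0<\varepsilon<\pi/4$, to be fixed below. As $\alpha$ is irrational, infinitely many crossings $(\theta,0),(\theta',1)$ satisfy $\varepsilon<\alpha\theta-\theta'<2\varepsilon$. By \eqref{eq:ratio} and $\theta=k_0L_0$, they satisfy $k_c-k_0\ge c_1/L_0$ for some $c_1>0$ depending only on $\varepsilon$, $h$ and $W$.

Suppose that $(L,k)$ is a BIC point with $kL=\theta$ and $k_0\le k<k_c$. Take $0\ne u\in N(1,\tau,\sigma)$ and put $a_q=u_q(1)$. The phase $\omega=L(k^2-\xi_1^2)^{1/2}=\theta(1-\xi_1^2/k^2)^{1/2}$ lies in $[\theta',\alpha\theta)$. Hence $0\le\tan\omega<\tan2\varepsilon$. With $\rho_q=(\xi_q^2-k^2)^{1/2}$, the identity $\fa_p(u,\bar u)=0$ becomes
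\[
\sqrt{k^2-\xi_1^2}\,\tan\omega\,|a_1|^2=\sum_{q\ge2}\rho_q\tanh(\rho_qL)|a_q|^2+\sum_{j\ge1}\beta_j|b_j|^2 .
\]
The right side is positive by Lemma~\ref{lem:def}, so $a_1\ne0$. Since $L\ge\pi/k_c$ and $b_2=\sum_qa_q(\chi_q,\phi_2)_{\Gamma_h}$, the right side is at least
\[
c_2\Big(\sum_{q\ge2}|a_q|^2+|b_2|^2\Big)\ge\frac{c_2}2(\chi_1,\phi_2)_{\Gamma_h}^2|a_1|^2 ,
\]
where $c_2>0$ depends only on $h$ and $W$. By \eqref{eq:coupling}, we can choose $\varepsilon$ so that $k_c\tan2\varepsilon<\frac12c_2(\chi_1,\phi_2)_{\Gamma_h}^2$. This gives a contradiction.
\end{proof}

\section{Existence of BICs under continuous medium perturbations}

We turn to the general cavities of Section~\ref{sec:gen}. All functions in this section are real, and constants are independent of $h$ and of $(\delta,\mu)\in I\times J$. The first step is a variational version of the reduction in \cite[Section 4]{ZLL}.

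\begin{lemma}\label{lem:thin}
Assume C.1 and C.2, and let $h$ be small. There are a symmetric $m\times m$ matrix $R(\delta,\mu)$ and a vector $\tilde w(\delta,\mu)$ such that the space of $H^1$ solutions of \eqref{eq:gen} is isomorphic to the space of solutions $\mathbf x\in\mathbb R^m$ of
\begin{equation}\label{eq:red}
(\Lambda-\mu+R)\mathbf x=0,\qquad \tilde w\cdot\mathbf x=0 .
\end{equation}
They are continuous on $I\times J$, and $R=O(h^2)$ and $\tilde w-w=O(h^{1/2})$. The same bounds hold for their $\mu$-derivatives. Under A.1, with an analytic basis $e_i$, they also hold for the $\delta$-derivatives.
\end{lemma}

\begin{proof}
Let $\phi_j$ now run through all Neumann modes of $\Gamma_h$, and put
\begin{align*}
K_\mu(u,v)&=\sum_{j\ge1}\sqrt{(j\pi/h)^2-\mu}\ (u,\phi_j)_{\Gamma_h}(v,\phi_j)_{\Gamma_h},\\
\fb(u,v)&=\int_{\Oin}(n^{-2}\nabla u\cdot\nabla v-\mu uv)+K_\mu(u,v).
\end{align*}
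As in \eqref{eq:weak}, BICs correspond to nonzero $u\in H^1(\Oin)$ with $\fb(u,\cdot)=0$ and $\int_{\Gamma_h}u=0$. The trace and Poincar\'e inequalities on the square $Q_h=(-h,0)\times\Gamma_h$ give, by scaling,
\[
|K_\mu(u,v)|+|\partial_\mu K_\mu(u,v)|\le C\|\nabla u\|_{L^2(Q_h)}\|\nabla v\|_{L^2(Q_h)} .
\]
Eigenfunctions of the closed cavity solve a constant coefficient equation in $\Omega_B$ and can be reflected evenly across $x=0$. By interior regularity, the normalized eigenfunctions with eigenvalue at most $\max J$ have uniformly bounded gradients near $\bo$. For the same reason, the $e_i$ are continuous in $\delta$ with values in $C^1$ near $\bo$, and analytic under A.1. Hence
\begin{equation}\label{eq:small}
|K_\mu(e_i,v)|\le Ch\|v\|_{H^1},\qquad |K_\mu(e_i,e_l)|\le Ch^2,
\end{equation}
and likewise for the derivatives in question.

The $L^2$-orthogonal complement of the $e_i$ in $H^1(\Oin)$ is $V_-\oplus V_+$, where the summands belong to the spectrum below and above $J$. The form $\fb$ is uniformly coercive on $V_+$, because $K_\mu\ge0$. For small $h$, $-\fb$ is uniformly coercive on $V_-$, because $K_\mu=O(h^2)$ there. Since
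\[
\fb(v_++v_-,v_+-v_-)=\fb(v_+,v_+)-\fb(v_-,v_-),
\]
the form is invertible on $V_-\oplus V_+$, with uniformly bounded inverse. The same is then true of the following system for $(v_i,\zeta)\in H^1(\Oin)\times\mathbb R^m$:
\[
\fb(v_i,v)+\sum_l\zeta_l(e_l,v)_{\Oin}=-K_\mu(e_i,v)\ \text{ for all }v,\qquad (v_i,e_l)_{\Oin}=0\ \text{ for all }l .
\]
By \eqref{eq:small}, $\|v_i\|_{H^1}=O(h)$. Differentiating the system gives the same bound for the derivatives of $v_i$.

The functional $\fb(u,\cdot)$ vanishes on $V_-\oplus V_+$ exactly when $u=\sum_ix_i(e_i+v_i)$ for some $\mathbf x\in\mathbb R^m$. The remaining conditions are \eqref{eq:red}, with
\[
R_{il}=K_\mu(e_i+v_i,e_l),\qquad \tilde w_i=\frac1h\int_{\Gamma_h}(e_i+v_i).
\]
The matrix $R$ is symmetric because $(\Lambda-\mu+R)_{il}=\fb(e_i+v_i,e_l+v_l)$. The bounds follow from \eqref{eq:small} and from $|h^{-1}\int_{\Gamma_h}v|\le Ch^{-1/2}\|v\|_{H^1}$.
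\end{proof}

\begin{theorem}\label{thm:general}
Assume C.1 and C.2. The following hold for all sufficiently small $h$.
\begin{itemize}
\item[(i)] Under C.3, problem \eqref{eq:gen} has a BIC for some $(\delta,\mu)\in I\times J$.
\item[(ii)] If $F$ has no zero in $I$, there is no BIC with $(\delta,\mu)\in I\times J$.
\item[(iii)] Under A.1--A.3, a fixed neighborhood of $(0,\lambda_1(0))$ contains exactly one pair $(\delta_h,\mu_h)$ with a BIC. This BIC is unique up to a constant factor, and $|\delta_h|+|\mu_h-\lambda_1(0)|=O(h^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The $i$th smallest eigenvalue of $\Lambda(\delta)+R(\delta,\mu)$ lies in $J$ and is a contraction as a function of $\mu$. So it has a unique fixed point $\mu_i(\delta)$, which is continuous in $\delta$.

Suppose there is no BIC in $I\times J$. The kernel of $\Lambda-\mu_i+R(\delta,\mu_i)$ then contains no nonzero vector orthogonal to $\tilde w(\delta,\mu_i)$, so it is one-dimensional. In particular, the $\mu_i(\delta)$ are distinct. Let $\mathbf x_i(\delta)$ be the unit vector of this kernel with $\tilde w\cdot\mathbf x_i>0$. It is continuous in $\delta$. For $i\ne l$,
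\[
(\mu_i-\mu_l)\,\mathbf x_i\cdot\mathbf x_l=\mathbf x_l\cdot\big(R(\delta,\mu_i)-R(\delta,\mu_l)\big)\mathbf x_i ,
\]
and so $|\mathbf x_i\cdot\mathbf x_l|\le Ch^2$. Hence $\det[\mathbf x_1,\dots,\mathbf x_m]$ never vanishes and has constant sign on $I$.

At $\delta_\pm$ we have $F\ne0$. By \eqref{eq:F}, $\Lambda$ has simple eigenvalues there. Order them increasingly, and choose the unit eigenvectors so that $w\cdot\mathbf y_i>0$. For small $h$, $\mathbf x_i(\delta_\pm)$ is close to $\mathbf y_i$. By \eqref{eq:F}, the determinant then has the sign of $F(\delta_\pm)$ at $\delta_\pm$. This contradicts C.3.

(ii) Suppose that \eqref{eq:red} has unit solutions along a sequence $h\to0$. A subsequence converges to an eigenvector of some $\Lambda(\delta)$ that is orthogonal to $w(\delta)$. This vector is orthogonal to every $\Lambda^iw$, so $F(\delta)=0$.

(iii) Take $e_i=\psi_i$. Near $\delta=0$, both components of $\tilde w$ are bounded away from zero. A solution of \eqref{eq:red} must be a multiple of $(\tilde w_2,-\tilde w_1)$. This vector is a solution exactly when
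\[
\lambda_1(\delta)-\mu+R_{11}-R_{12}\frac{\tilde w_1}{\tilde w_2}=0,\qquad
\lambda_2(\delta)-\mu+R_{22}-R_{12}\frac{\tilde w_2}{\tilde w_1}=0 .
\]
These are the two equations of \cite{ZLL}. By Lemma~\ref{lem:thin}, their left sides differ from the map $(\lambda_1-\mu,\lambda_2-\mu)$ by $O(h^2)$ in $C^1$. By A.3, that map has a nondegenerate zero at $(0,\lambda_1(0))$. The contraction principle gives exactly one zero in a fixed neighborhood, at distance $O(h^2)$.
\end{proof}

\section{Discussion and conclusion}

Theorem~\ref{thm:main} applies to widths that are used in practice. For example, \cite{Lyapina} considers $d=2$, $h=1$ and $W=2$. In case D, the modes $(3\pi/2,0)$ and $(\pi/2,1)$ cross at $2L_0=2\sqrt2\approx2.828$ and $k_0\approx3.332$. Here $k_0+\pi/L_0\approx5.55<2\pi=k_c$. The theorem gives a BIC with $L<L_0$, $k>k_0$ and $kL=3\pi/2\approx4.712$. The values computed in \cite[Fig.~4]{Lyapina} are $2L=2.776$ and $k=3.396$, for which $kL\approx4.714$.

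The symmetry of the cross-sections enters through \eqref{eq:coupling} and Lemma~\ref{lem:sym}, and neither is needed for the axial branches. For a rectangle with an off-center opening, one may use all Neumann modes of the two cross-sections, so that $k_c=\pi/h$. The same proof then gives a BIC for every axial crossing that satisfies \eqref{eq:margin}.

Some questions remain open. We have not treated transverse crossings with a wide off-center opening, or the symmetry classes that do not contain the plane wave. We have not excluded that several branches meet at $t=1$, which is why BIC points are counted with multiplicity. For cavities of general shape and refractive index, our results still require a thin waveguide.

\end{document}
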